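# Necking and snaking bands of breather stripes in the two-dimensional sine-Gordon equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the transverse instability bands of the sine-Gordon (sG) breather stripe at low breather frequency $\omega$. For transverse wavenumbers $k$ below an absolute constant, we prove that the growth rate is governed by an explicit discriminant, with errors uniform in $k/\omega$. This yields a main necking band, which ends near $k=2\omega$, and at least a constant times $1/\omega$ secondary bands. We also find a family of snaking instabilities, which covers the gaps between the necking bands apart from windows of width $O(\omega k^2\log(1/k))$. The largest growth rate over all wavenumbers is asymptotically $(\omega/\pi)\log(A/\omega)$, with an explicit constant $A\approx8.00$, and occurs at $k\approx1.126\,\omega$. For every $0<\omega<1$, the same analysis proves the long-wavelength formula of Ablowitz and Kodama and the nonlinear instability of the stripe.

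## 1. Introduction

The sine-Gordon (sG) equation is a basic model of nonlinear wave theory [1]. In one dimension (1D) it is integrable and supports breathers, which are time-periodic bound states of a kink and an antikink. They are orbitally stable in the energy space [2].

In two dimensions (2D) a breather extends to a stripe, and stability is lost. Ablowitz and Kodama (AK) [3] obtained the growth rate of long transverse waves by a formal expansion. Braden, Bond and Mersini-Houghton [4] computed a Floquet chart in which more and more instability bands appear as the breather frequency decreases. They interpreted these bands as broad parametric resonance driven by repeated collisions, by analogy with preheating in cosmology [5]. Kevrekidis et al. [6] confirmed the AK rate numerically and found secondary instability "bubbles". They also derived nonlinear Schrödinger and variational approximations for frequencies near 1. Interacting kink and antikink stripes were subsequently studied in Ref. [7].

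To our knowledge, the secondary bands have so far been established only numerically, and even the AK formula lacks a proof. One obstacle is that the stripe depends on time, so methods for steady solitary waves [8] do not directly apply. Another is that the unstable multipliers emerge from the continuous spectrum. At low frequency the period also diverges, so small errors can accumulate between collisions.

Here we overcome these obstacles by an exact change of variables. It turns the linearized problem into Hill equations and a free Klein–Gordon field, with a coupling that is integrable in time uniformly in the frequency. Its ingredients are the classical solutions of the 1D linearized equation [9,10], whose completeness belongs to the theory of squared eigenfunctions [11]. We verify the properties that we need directly. The new step is their use at nonzero transverse wavenumber with uniform control of the error. This gives the positions and strengths of the necking bands, the fastest-growing mode, and a family of snaking bands that appears not to have been described before.

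Section 2 states the results, derives a dispersion relation valid for every frequency, and proves the AK formula and nonlinear instability. Section 3 treats low frequencies, which are our main subject. Section 4 gives conclusions and open problems. The change of variables is verified in the Appendix.

## 2. Breather stripes

### 2.1. Transverse instability of breather stripes

The equation
$$u_{tt}-\nabla^2u+\sin u=0\tag{1}$$
has the stripe solution
$$u_{\rm b}=4\arctan\frac{\beta\sin\omega t}{\omega\cosh\beta x},\qquad \beta=\sqrt{1-\omega^2},\quad 0<\omega<1.\tag{2}$$
An infinitesimal perturbation $\xi(x,t)e^{iky}$, with $k\ge0$, obeys
$$\xi_{tt}-\xi_{xx}+(k^2+\cos u_{\rm b})\,\xi=0.\tag{3}$$
We write $\langle\cdot,\cdot\rangle$ for the $L^2(\mathbb R)$ product and give $H^1\times L^2$ the squared norm $\|\xi_x\|^2+(1+k^2)\|\xi\|^2+\|\xi_t\|^2$. Since $|\cos u_{\rm b}-1|\le2$, the propagator of Eq. (3) satisfies
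$$\|\mathcal U(t,t')\|\le\exp\big(|t-t'|/\sqrt{1+k^2}\big).\tag{4}$$

The coefficient in Eq. (3) has period $P=\pi/\omega$. We set $I=[-P/2,P/2]$ and $\mathcal M=-\mathcal U(P/2,-P/2)$, so that $\mathcal M^2$ is the monodromy over a full breather period. By Duhamel's formula, $\mathcal M$ is a compact perturbation of a unitary operator. Its spectrum outside the unit disk therefore consists of eigenvalues $\rho$, which we call multipliers. We define the growth rate $\lambda(k)\ge0$ by letting $e^{\lambda(k)P}$ be the spectral radius of $\mathcal M$. Perturbations even in $x$ (*necking*) and odd in $x$ (*snaking*) evolve separately.

The first result makes the AK prediction rigorous.

**Theorem 1.** *For each fixed $\omega\in(0,1)$, as $k\to0^+$,*
$$\lambda(k)=\sigma k+O(k^2),\qquad \sigma^2=\frac\beta\omega\arcsin\beta.\tag{5}$$

To go beyond long waves, we introduce
$$\kappa=\frac k\omega,\quad \theta_n=\pi(\kappa-n),\quad \gamma=\frac{\pi^2}2,\quad \varepsilon=\max(k,\omega),\quad L=1+\log\frac1\varepsilon,\tag{6}$$
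and the discriminant
$$\Delta=2\cos\pi\kappa+\frac\gamma\omega\,h(\kappa),\qquad h(\kappa)=\frac{\kappa\sin\pi\kappa}{1-\kappa^2}.\tag{7}$$
All expressions at $k=\omega$ are defined by continuity.

**Theorem 2.** *There are absolute constants $k_0,C_1>0$ such that the following holds for $0<\omega\le k_0$ and $0<k\le k_0$. The implied constants are also absolute.*

*(a) The growth rate satisfies*
$$2\cosh\frac{\pi\lambda(k)}\omega=\max\{2,|\Delta|\}\,[1+O(\varepsilon L)].\tag{8}$$

*(b) If $\theta_2\le-C_1k^2L$, there is a real necking multiplier $\rho>1$. If $n\ge2$, $\theta_n\ge k$ and $\theta_{n+1}\le-C_1k^2L$, there is one with $(-1)^{n+1}\rho>1$. In both cases $\rho+\rho^{-1}=\Delta\,[1+O(\varepsilon L)]$.*

*(c) If $n\ge1$ and $C_1k^2L\le\theta_n\le\gamma k-k^{3/2}$, there is a real snaking multiplier $\rho=(-1)^ne^\mu$, where $\mu>0$ and*
$$\mu=\sqrt{\theta_n(\gamma k-\theta_n)}+O(k^{3/2}L^{1/2}).\tag{9}$$

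*(d) Consequently $\lambda(k)>0$, except possibly when $|\theta_n|<C_1k^2L$ for some $n\ge2$.*

Thus there are at least $k_0/\omega-2$ necking bands. The amplification per collision is of order $1/k$ in the middle of a band. It drops to $1+O(\sqrt{kL})$ at $k=2\omega,3\omega,\dots$

On $(0,2)$, the function $h$ is the product of $\kappa/(1+\kappa)$ and $\sin[\pi(\kappa-1)]/(\kappa-1)$, and so it is strictly log-concave. It has a unique maximizer $\kappa_*\approx1.126$ there. We put $A=\gamma h(\kappa_*)\approx8.00$.

**Theorem 3.** *As $\omega\to0$,*
$$\sup_{k\ge0}\lambda(k)=\frac\omega\pi\log\frac A\omega+O\Big(\omega^2\log\frac1\omega\Big),\tag{10}$$
*and the maximizing wavenumbers satisfy $k/\omega\to\kappa_*$.*

**Theorem 4.** *Consider Eq. (1) with period $L_y$ in $y$, and suppose that $\lambda(2\pi n/L_y)>0$ for some integer $n\ge1$. Then there is $d_0>0$ such that arbitrarily small $H^1\times L^2$ perturbations of the stripe reach distance $d_0$ from the set of all $y$-independent states. For each $\omega\in(0,1)$, this applies to all sufficiently large $L_y$.*

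The first three maxima of $|h|$ lie at $\kappa\approx1.13$, $2.44$ and $3.47$. For $\omega=0.4$, Ref. [6] reports maxima at $k\approx0.43$, $0.94$ and $1.30$, that is, at $\kappa\approx1.08$, $2.35$ and $3.25$. The agreement is within 7%, although these parameters are far from small.

### 2.2. Connection to Hill's equation

In Secs. 2.2–2.4 we fix $\omega_1<1$, allow any $\omega\le\omega_1$, and take $k$ small. The constants $C$ and the required smallness of $k$ depend only on $\omega_1$. Derivatives such as $u_x$ and $u_t$ now refer to $u_{\rm b}$.

We use the familiar kink–antikink form of the breather,
$$u_{\rm b}=4\arctan e^{z+X}-4\arctan e^{z-X},\qquad z=\beta x,\quad \sinh X=\frac\beta\omega\sin\omega t.\tag{11}$$
With $r=\cosh X$ and $T=\tanh X$, one has
$$\dot X^2=r^{-2}-\omega^2=\beta^2-T^2,\qquad \ddot X=-T/r^2,\qquad \dot X=\omega T\cot\omega t.\tag{12}$$
Moreover $r\le1/\omega$, and $r$ is comparable to $1+|t|$ on $I$.

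At $k=0$, Eq. (3) has three families of explicit solutions. First, we vary the orbit $X(t)$ by $a(t)$, which changes $\beta$ by $(\dot X\dot a-\ddot Xa)/\beta$. This gives the even solutions $\mathcal P_{\rm e}a+\mathcal Q_{\rm e}\dot a$, where $\ddot a=U_{\rm e}a$ and
$$\mathcal P_{\rm e}=\frac{\sqrt\beta}4\Big(u_X-\frac{\ddot X}{\beta^2}xu_x\Big),\qquad \mathcal Q_{\rm e}=\frac{\sqrt\beta}4\,\frac{\dot X}{\beta^2}xu_x,\qquad U_{\rm e}=\frac2{r^2}-\frac3{r^4}.\tag{13}$$
Second, translations and Lorentz boosts give the odd solutions $\mathcal P_{\rm o}a+\mathcal Q_{\rm o}\dot a$, where $\ddot a=U_{\rm o}a$ and
$$\mathcal P_{\rm o}=\frac{u_x}{4\sqrt\beta},\qquad \mathcal Q_{\rm o}=\frac{xu_t}{4\sqrt\beta},\qquad U_{\rm o}=0.\tag{14}$$
Third, each solution of $\phi_{tt}-\phi_{xx}+\phi=0$ gives a radiation solution $\mathcal P_{\rm r}\phi+\mathcal Q_{\rm r}\phi_t$ (see the Appendix), where
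$$\mathcal P_{\rm r}=(-\partial_x^2+\ell_x\partial_x+\nu)(\beta^2-\partial_x^2)^{-1},\qquad \mathcal Q_{\rm r}=\ell_t\,(\beta^2-\partial_x^2)^{-1}.\tag{15}$$
Here $\tau=\cosh^2z+\sinh^2X$, $\ell=\log\tau$ and $\nu=2\tau^{-1}\sinh^2X-\beta^2$.

Fix a parity $j\in\{{\rm e},{\rm o}\}$. For $v=(a,\phi)$, with $\phi$ of that parity, let
$$\mathcal Pv=a\mathcal P_j+\mathcal P_{\rm r}\phi,\qquad \mathcal Qv=a\mathcal Q_j+\mathcal Q_{\rm r}\phi,\qquad Hv=(-U_ja,\ \phi-\phi_{xx}).$$
We define
$$\mathcal F_k(t)=\begin{pmatrix}\mathcal P&\mathcal Q\\ \dot{\mathcal P}-\mathcal Q(H+k^2)&\mathcal P+\dot{\mathcal Q}\end{pmatrix},\tag{16}$$
which maps $(\mathbb C\times H^1)\times(\mathbb C\times L^2)$ to $H^1\times L^2$ within the chosen parity. The following facts are proved in the Appendix.

**Lemma.** *The map $\mathcal F_0(t)$ is a symplectic isomorphism. The operators $\mathcal F_0$, $\mathcal F_0^{-1}$ and $\mathcal Q$ are bounded uniformly in $t$ and $\omega\le\omega_1$. Furthermore,*
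$$\mathcal F_0^{-1}\binom0f=\binom{-\mathcal Q^*f}{\mathcal P^*f},\qquad \|\dot{\mathcal Q}\|\le C\eta,\qquad \eta(t):=\frac{1+|X|}{r^2}.\tag{17}$$

It follows that $\mathcal F_k^{-1}=\mathcal F_0^{-1}+O(k^2)$. Let $\mathcal A_k$ and $\mathcal B_k$ be the generators of the first-order forms of Eq. (3) and of $\ddot v+(H+k^2)v=0$. By construction, $\mathcal A_0\mathcal F_0=\dot{\mathcal F}_0+\mathcal F_0\mathcal B_0$. Multiplying out the terms that contain $k$, we obtain
$$\mathcal A_k\mathcal F_k-\dot{\mathcal F}_k-\mathcal F_k\mathcal B_k=2k^2\begin{pmatrix}0&0\\ \dot{\mathcal Q}&0\end{pmatrix}.$$
Therefore the substitution $(\xi,\xi_t)=\mathcal F_k\mathbf v$, with $\mathbf v=(v,v')$, transforms Eq. (3) exactly into
$$\dot{\mathbf v}=\mathcal B_k\mathbf v+2k^2\mathcal F_k^{-1}\binom0{\dot{\mathcal Q}v}.\tag{18}$$

The first term describes the Hill equation $\ddot a+(k^2-U_j)a=0$ and a free field. The norm of the coupling integrates to $O(k^2)$ over $I$, however long the period is. At $k=0$ the coupling vanishes, and the Hill equation has the antiperiodic solution $\dot X$ or the periodic solution $1$. Hence $\lambda(0)=0$.

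### 2.3. Approximate solutions of the Hill equations

Let $s=\min(r,1/k)=\min(r,1/\varepsilon)$ and $\delta=k^2L/\varepsilon$. The number $\delta$ is small, since $\delta\le k(1+\log(1/k))$. Define
$$(m,p,q)=\begin{cases}(s^2,\ L/\varepsilon,\ L/\varepsilon^3),&j={\rm e},\\ (s,\ L^2,\ L/\varepsilon),&j={\rm o}.\end{cases}\tag{19}$$
Using $\eta\le C(1+|t|)^{-2}\log(2+|t|)$ on $I$, we have in both cases
$$\begin{gathered}\int_I\eta\le C,\qquad \int_I\eta m\le Cp,\qquad \int_I\eta m^2\le Cq,\\ 1\le p^2\le Cq,\qquad k^2q\le p,\qquad k^2p\le\delta.\end{gathered}\tag{20}$$

We shall construct an even function $y_1(t)$ and an odd function $y_2(t)$ on $I$ whose Wronskian satisfies $W(0)=1$. Together with the residuals $f_i=\ddot y_i+(k^2-U_j)y_i$, they will obey
$$|y_1|+|\dot y_1|\le C,\quad |y_2|+|\dot y_2|\le Cm,\quad |f_1|\le \frac{Ck^2}{r^2},\quad |f_2|\le \frac{Ck^2m}{r^2}.\tag{21}$$
Since $\dot W=y_1f_2-y_2f_1$, these bounds imply $W=1+O(\delta)$. We then put
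$$Y=\begin{pmatrix}y_1&y_2\\ \dot y_1&\dot y_2\end{pmatrix},\qquad B=\mp\,Y(-P/2)^{-1}Y(P/2),$$
with the upper sign for $j={\rm e}$. By parity in $t$, $\det B=1$ and the diagonal entries of $B$ have a common value $b$.

For snaking perturbations we take the exact solutions $y_1=\cos kt$ and $y_2=k^{-1}\sin kt$. They satisfy (21) and give
$$b=\cos kP,\qquad B_{12}=k^{-1}\sin kP,\qquad B_{21}=-k\sin kP.\tag{22}$$

For necking perturbations we set $d=k^2-\omega^2$ and take
$$\begin{gathered}y_1=\dot X\cos kt+kT\sin kt,\qquad y_2=T\,(\psi+\beta^{-2}\cos kt),\\ \psi=\frac{\omega\cot\omega t\,\sin kt-k\cos kt}{kd}=\frac1{k\sin\omega t}\int_0^t\sin\omega t'\,\sin kt'\,dt'.\end{gathered}\tag{23}$$
Equation (12) gives $\dddot X=U_{\rm e}\dot X$, $\dot T=\dot X/r^2$ and $\ddot T-U_{\rm e}T=-2\beta^2T/r^2$. Also $T\psi=(\dot X\sin kt-kT\cos kt)/(kd)$. From these identities,
$$f_1=\frac2{r^2}\big(k^2\dot X\cos kt+k\omega^2T\sin kt\big),\qquad f_2=\frac2{r^2}\big(k^2T\psi-\beta^{-2}k\dot X\sin kt\big).\tag{24}$$

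The integral in (23) gives $|\psi|\le t^2/2$. If $k\le2\omega$, then $r\le2s$. If $k>2\omega$, the other expression for $\psi$ gives $|\psi|\le2/d\le3/k^2$. In either case $|\psi|\le Cs^2$. Together with $T\dot\psi=k^{-1}T\sin kt-\dot X\psi$, this proves (21).

At $t=P/2$, with $\varphi=kP/2$, we find
$$Y=\begin{pmatrix}\beta k\sin\varphi&-\dfrac{1-k^2}{\beta d}\cos\varphi\\[2mm] \beta d\cos\varphi&\dfrac{\beta^2-k^2}{\beta k}\sin\varphi\end{pmatrix},\qquad W=1-k^2-\omega^2\sin^2\varphi=1+O(k^2).$$
Therefore, in the necking sector,
$$b=1-2\beta^2\sin^2\varphi\,[1+O(k^2)],\quad B_{12}=\frac{\sin kP}{kd}\,[1+O(k^2)],\quad |B_{21}|\le Ck|d\sin kP|.\tag{25}$$

### 2.4. Dispersion relation for the Floquet multipliers

We apply variation of constants to Eq. (18). We write its two scalar components as $Y(t)(Z_1,Z_2)^{\mathsf T}$, and its field components as the free unitary flow applied to $Z_3$. This gives a system $\dot Z=\mathcal K(t)Z$, whose propagator over $I$ we call $S$.

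The expressions (13) and (15) are $P$-periodic, while the profiles (14) change sign after time $P$. Hence $\mathcal M$ is similar to $\operatorname{diag}(B,\mathcal O)\,S$, with $\mathcal O$ unitary.

By (17), (20) and (21),
$$\int_I\|\mathcal K_{il}\|\,dt\le CN_{il},\qquad N=k^2\begin{pmatrix}p&q&p\\1&p&1\\1&p&1\end{pmatrix}.$$
The inequalities (20) give, entry by entry,
$$N^2\le Ck^4\begin{pmatrix}q&pq&q\\p&q&p\\p&q&p\end{pmatrix}\le CN,\qquad N^3\le Ck^4qN\le C\delta N.$$
The $n$th term of the Dyson series for $S$ is bounded entrywise by $(CN)^n$. Summing the series, we obtain
$$\|(S-1)_{il}\|\le CN_{il},\qquad S_{21}=\int_I\mathcal K_{21}\,dt+O(k^2\delta).$$

Only $S_{21}$ needs to be evaluated. From (17) and (18),
$$\mathcal K_{21}=W^{-1}\big[2k^2y_1\langle y_1\mathcal P_j+\dot y_1\mathcal Q_j,\dot{\mathcal Q}_j\rangle-y_1f_1\big]+O(k^4\eta).\tag{26}$$
Let $y_0=\dot X$ for $j={\rm e}$ and $y_0=1$ for $j={\rm o}$. The explicit formulas show that $y_1-y_0$ and $\dot y_1-\dot y_0$ are $O(k^2s^2)$. For $j={\rm e}$ they also give $f_1=2k^2r^{-2}[\dot X+\omega^2tT+O(k^2s)]$. Since $k^2\int_I\eta s^2\le C\delta$, we may use these leading terms and set $W=1$, at the cost of an integrated error $O(k^2\delta)$. Thus $S_{21}=k^2[g_j+O(\delta)]$, where $g_j$ depends only on $\omega$.

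For $j={\rm o}$, integration by parts in $t$ and then in $x$ gives
$$g_{\rm o}=\frac1{8\beta}\int_I\langle u_x,xu_{tt}\rangle\,dt=\frac1{16\beta}\int_I\|u_t\|^2dt.$$

For $j={\rm e}$, put $\xi_0=\dot X\mathcal P_{\rm e}+\ddot X\mathcal Q_{\rm e}=\sqrt\beta\,u_t/4$. Because $\mathcal F_0$ is symplectic, $\langle\xi_0,\mathcal P_{\rm e}+\dot{\mathcal Q}_{\rm e}\rangle-\langle\dot\xi_0,\mathcal Q_{\rm e}\rangle=\dot X$. Multiplication by $\dot X$ yields
$$2\dot X\langle\xi_0,\dot{\mathcal Q}_{\rm e}\rangle=\dot X^2-\|\xi_0\|^2+\frac d{dt}\big(\dot X\langle\xi_0,\mathcal Q_{\rm e}\rangle\big).$$
In addition, Eq. (12) implies
$$\dot X^2-2r^{-2}\dot X(\dot X+\omega^2tT)=-\frac d{dt}\big(T\dot X+\omega^2tT^2\big).$$
At the ends of $I$ we have $\dot X=0$ and $T^2=\beta^2$. Hence $g_{\rm e}=-(\beta/16)\int_I\|u_t\|^2dt-\pi\omega\beta^2$. The integral equals $16\pi\arcsin\beta$ (see the Appendix), so
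$$g_{\rm e}=-\pi\beta(\arcsin\beta+\omega\beta),\qquad g_{\rm o}=\frac\pi\beta\arcsin\beta.\tag{27}$$

It remains to eliminate the radiation. Since $\|S_{33}\|\le1+Ck^2$, there is a constant $C_0$ such that
$$\|(\rho\mathcal O^{-1}-S_{33})^{-1}\|\le\frac2{|\rho|-1}\qquad\text{for }|\rho|\ge1+C_0k^2.$$
Such a $\rho$ is a multiplier exactly when $\det(\rho-B\tilde S)=0$, where
$$\tilde S_{il}=S_{il}+S_{i3}(\rho\mathcal O^{-1}-S_{33})^{-1}S_{3l},\qquad i,l\in\{1,2\}.$$
The preceding estimates give
$$\tilde S_{ii}=1+O(k^2p),\qquad \tilde S_{12}=O(k^2q),\qquad \tilde S_{21}=k^2\Big[g_j+O\Big(\delta+\frac{k^2}{|\rho|-1}\Big)\Big].$$
Inserting these in $\rho^2-\rho\operatorname{tr}(B\tilde S)+\det\tilde S=0$ and dividing by $\rho$ proves the following.

**Proposition.** *A number $\rho$ with $|\rho|\ge1+C_0k^2$ is a multiplier of parity $j$ if and only if*
$$\rho+\rho^{-1}=2b+k^2g_jB_{12}+\mathcal R(\rho).\tag{28}$$
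*The function $\mathcal R$ is continuous, is real for real $\rho$, and satisfies*
$$|\mathcal R|\le Ck^2\Big[|B_{12}|\Big(\delta+\frac{k^2}{|\rho|-1}\Big)+q|B_{21}|+p\,|b-\rho^{-1}|+k^2q\Big].\tag{29}$$

### 2.5. The long-wavelength limit

Fix $\omega$ and let $k\to0$. By (22), (25) and (27),
$$2b+k^2g_jB_{12}=\begin{cases}2+\sigma^2P^2k^2+O(k^4),&j={\rm e},\\ 2-P(P-g_{\rm o})k^2+O(k^4),&j={\rm o}.\end{cases}$$
Here $g_{\rm o}<P$, because $\arcsin\beta<\beta/\omega$.

For real $\rho=e^\mu$ with $\sigma Pk/2\le\mu\le2\sigma Pk$, the bound (29) gives $\mathcal R=O(k^3)$. The intermediate value theorem then provides a necking multiplier in this range.

Conversely, let $e^\mu$ be any multiplier with $\operatorname{Re}\mu\ge\sigma Pk/2$ and $|\operatorname{Im}\mu|\le\pi$. First, $\mathcal R=O(k^2)$, so Eq. (28) gives $\mu=O(k)$. This improves the remainder to $O(k^3)$. In the odd sector we would then have $\operatorname{Re}\mu=O(k^2)$, a contradiction. In the even sector we obtain $\mu=\sigma Pk+O(k^2)$. This proves Theorem 1.

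### 2.6. Nonlinear evolution of breather stripes

Theorem 4 follows by a standard bootstrap argument, as in Ref. [12]. By (4), the rate $\lambda(2\pi n/L_y)$ attains a maximum $\lambda_*>0$ over $n\ge0$. The corresponding wavenumber $k_*$ is nonzero, since $\lambda(0)=0$.

On the cylinder, the linear propagator has norm at most $Ce^{3\lambda_*(t-t')/2}$ for $t\ge t'$. Indeed, (4) covers all but finitely many Fourier modes, and the spectral radius formula covers the rest. A fastest-growing Floquet solution gives a real linear solution $w_1=\operatorname{Re}(\xi e^{ik_*y})$, whose energy norm is comparable to $e^{\lambda_*t}$.

Let $u=u_{\rm b}+w$ solve Eq. (1), where $w$ has the initial data of $\alpha w_1$ and $\alpha>0$ is small. The solution is global because the sine is globally Lipschitz. The nonlinear remainder is bounded pointwise by $w^2/2$, and hence in $L^2$ by $C\|w\|_{H^1}^2$. As long as $\|w\|\le2\alpha\|w_1\|$ in the energy norm, Duhamel's formula gives
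$$\|w-\alpha w_1\|\le C\alpha^2e^{2\lambda_*t}.$$
By continuity, this persists until $\alpha e^{\lambda_*t}=\alpha_0$, for a small $\alpha_0$ independent of $\alpha$. At that time, the part of $w$ with zero mean in $y$ has norm at least $c\alpha_0-C\alpha_0^2>0$. The last assertion of Theorem 4 follows from Theorem 1.

## 3. Low-frequency stripes

We now take $\omega_1=1/2$, so that all constants are absolute. We choose $C_1$ large and then $k_0$ small. By (27), $g_{\rm e}=-\gamma+O(\omega^2)$ and $g_{\rm o}=\gamma+O(\omega)$.

### 3.1. Necking bands

Put $\Gamma=\gamma h(\kappa)/\omega$ and $\rho_0=1+k^2/\varepsilon$. The Proposition applies for $|\rho|\ge\rho_0$. In the even sector, Eq. (25) gives
$$2b=2\cos\pi\kappa+O(k^2),\qquad k^2g_{\rm e}B_{12}=\Gamma\,[1+O(\varepsilon^2)],\qquad |B_{21}|\le Ck\varepsilon^2.$$
Since $\delta\le\varepsilon L$, Eq. (28) becomes
$$\rho+\rho^{-1}=\Delta+O(\varepsilon L|\Gamma|+\delta).\tag{30}$$
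In the odd sector, it similarly gives $\rho+\rho^{-1}=2\cos\pi\kappa+O(\varepsilon L)$.

For any complex $\rho\ne0$,
$$|\rho|+|\rho|^{-1}=\tfrac12\big(|\rho+\rho^{-1}-2|+|\rho+\rho^{-1}+2|\big).$$
With $|\Gamma|\le|\Delta|+2$, this gives the upper bound in (8) for all multipliers with $|\rho|\ge\rho_0$. The rest of the spectrum obeys it too, because $\rho_0+\rho_0^{-1}\le2+\delta$.

The error in (30) is uniform in $\rho$. By the intermediate value theorem, there is a real multiplier with $|\rho|>\rho_0$ and the sign of $\Delta$ whenever
$$|\Delta|-2>C(\varepsilon L|\Gamma|+\delta).\tag{31}$$
This gives the lower bound in (8) when (31) holds. When it fails, $|\Delta|\le2+O(\varepsilon L)$ and the lower bound is immediate. Theorem 2(a) follows.

For part (b), it suffices to check that $|\Delta|-2\ge|\Gamma|/6$ and that $|\Gamma|/\delta$ is large. If $\kappa\le3/2$, both follow from
$$\Gamma\ge c\kappa^2/\omega,\qquad 2-2\cos\pi\kappa\le\pi^2\kappa^2,\qquad \delta\le\kappa^2\omega L.$$
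If $\kappa>3/2$, let $n\ge2$ be the integer nearest to $\kappa$, and write $\theta=\theta_n$. Then $\delta=kL$ and
$$(-1)^n\Delta=2\cos\theta-\frac{\gamma\sin\theta}{k(1-\kappa^{-2})}.$$
For $\theta\le-C_1k^2L$, we have $|\Gamma|\ge\pi|\theta|/k\ge C_1\delta$ and $(-1)^n\Delta-2\ge|\Gamma|-\theta^2\ge|\Gamma|/2$. For $\theta\ge k$, we have $|\Gamma|\ge\gamma k^{-1}\sin k\ge4.8$, so $(-1)^{n+1}\Delta-2\ge|\Gamma|-4\ge|\Gamma|/6$. This proves part (b).

### 3.2. Snaking bands

The tension $\|u_x\|^2$, which resists bending of the stripe, falls to zero at each collision. This produces a second parametric resonance, located at the gaps between the necking bands.

Let $\theta=\theta_n$ satisfy the hypotheses of Theorem 2(c), so that $\varepsilon=k$. Set $\mu_0^2=\theta(\gamma k-\theta)$. Then $\mu_0\le\gamma k/2$ and $\mu_0^2\ge\theta k^{3/2}$. Considering $\theta\le\gamma k/2$ and $\theta>\gamma k/2$ separately, we also find $\mu_0^2\ge C_1k^3L$.

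Take $\rho=(-1)^ne^\mu$ with $\mu_0/2\le\mu\le2\mu_0$. By (22), the dispersion relation reads
$$2\cosh\mu=2\cos\theta+g_{\rm o}k\sin\theta+(-1)^n\mathcal R,$$
and (29) gives
$$|\mathcal R|\le C\Big(k^3L+\frac{k^3\theta}{\mu_0}+k^2L^2\mu_0\Big)\le Ck^{3/2}L^{1/2}\mu_0.$$
The Taylor remainders and the replacement of $g_{\rm o}$ by $\gamma$ contribute $O(k^3)$. The equation is therefore
$$\mu^2-\mu_0^2=O(k^{3/2}L^{1/2}\mu_0).$$

Its right-hand side is at most $CC_1^{-1/2}\mu_0^2$ in modulus. For large $C_1$ there is thus a root in $[\mu_0/2,2\mu_0]$, and it satisfies (9). This proves part (c). The ranges in (b) and (c) overlap because $\gamma k-k^{3/2}>k$, which proves part (d).

To leading order, each snaking band starts at $k=n\omega$ and has width $\pi\omega k/2$. Its peak growth rate is $\pi\omega k/4$.

### 3.3. Short waves and the fastest-growing mode

To prove Theorem 3, we must exclude faster growth at large $k$. We claim that, for small $\omega$,
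$$e^{\lambda(k)P}\le C\,[\log(1/\omega)]^C\qquad\text{for all }k\ge k_0.\tag{32}$$
We work with real solutions on $0\le t\le P$. There $X$ rises monotonically from $0$ to at most $\log(2/\omega)$ and then returns.

Let $\mathcal H=-\partial_x^2+\cos u_{\rm b}$. The function $u_X=2\operatorname{sech}(z+X)+2\operatorname{sech}(z-X)$ is positive and dominates both $|u_{XX}|$ and $|u_{XXX}|$. Since $u_t=\dot Xu_X$ solves Eq. (3) at $k=0$,
$$\mathcal Hu_X=-U_{\rm e}u_X-3\ddot Xu_{XX}-\dot X^2u_{XXX}\ge-6r^{-2}u_X.$$
The identity $\langle\xi,\mathcal H\xi\rangle=\|u_X(\xi/u_X)_x\|^2+\int\xi^2(\mathcal Hu_X)/u_X\,dx$ then gives $\mathcal H\ge-6r^{-2}$.

Choose a smooth odd function $\chi$ equal to $1$ on $[1/2,\infty)$. Put $\zeta=\beta^{-1}\dot X\chi(z/X)$ and
$$\mathcal E=\int\big[\xi_t^2+\xi_x^2+(k^2+\cos u_{\rm b})\xi^2+2\zeta\xi_x\xi_t\big]dx.$$
We have $\mathcal H\ge-6r^{-2}$, $\mathcal H\ge-\partial_x^2-1$ and $|\zeta|\le C/r$. Hence there is $X_0=X_0(k_0)\ge1$ such that $\mathcal E$ is equivalent to the squared energy norm for $X\ge X_0$, uniformly in $k\ge k_0$. Differentiation gives
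$$\dot{\mathcal E}=\int\Big\{-(u_t+\zeta u_x)\sin u_{\rm b}\,\xi^2+2\zeta_t\xi_x\xi_t-\zeta_x\big[\xi_t^2+\xi_x^2-(k^2+\cos u_{\rm b})\xi^2\big]\Big\}dx.$$
Here $\zeta_t=O(r^{-2})$, $\zeta_x=O(|\dot X|/X)$, and
$$u_t+\zeta u_x=2\dot X\big[(1+\chi)\operatorname{sech}(z+X)+(1-\chi)\operatorname{sech}(z-X)\big]=O(|\dot X|e^{-X/2}).$$
Thus $|\dot{\mathcal E}|\le C(|\dot X|/X+r^{-2})\mathcal E$ while $X\ge X_0$. The coefficient integrates to at most $C+C\log\log(1/\omega)$. The remaining time is bounded independently of $\omega$ and is covered by (4). This proves (32).

We may assume that $k_0$ makes the relative error in (8) at most $1/2$. For $2\omega\le k\le k_0$ we have $|h|\le2/3$, and therefore $2\cosh\lambda P\le3+\gamma/\omega$. For $k\le2\omega$, Eq. (8) gives
$$2\cosh\lambda P=\frac\gamma\omega h(\kappa)+O\Big(\log\frac1\omega\Big).$$
Since $h(\kappa_*)\ge h(1)=\pi/2>1$, the last range dominates as $\omega\to0$. Maximizing over it proves Theorem 3.

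## 4. Conclusions

We have derived a dispersion relation for transverse perturbations of the sG breather stripe, with the coupling to radiation controlled uniformly as $\omega\to0$. At low frequency it proves the existence of the secondary bands seen numerically in Refs. [4,6] and gives their positions and growth rates. It also shows that snaking instabilities cover almost all of the gaps between them. The fastest mode has wavelength about $0.89$ times the breather period and is amplified by a factor close to $8/\omega$ at each collision. The linear results hold unchanged for breather planes in 3D, with $k$ the modulus of the transverse wave vector.

Several questions remain open. We have not computed $k_0$, nor decided stability inside the exceptional windows of Theorem 2(d). For $k$ of order one we have only the upper bounds (4) and (32), so our count of the bands is a lower bound. Finally, Theorem 4 shows that the stripe departs from all planar states, but it does not describe the formation of the radial breathers observed in Ref. [6].

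## Appendix: Radiation modes and the change of variables

*Radiation solutions.* Write $\Box=\partial_t^2-\partial_x^2$, $F=\sinh^2X$ and $G=\cosh^2z$. Then $\tau=F+G$ and $V:=\cos u_{\rm b}-1=-8FG/\tau^2$. If $(\Box+1)\phi=0$, applying $\Box+1+V$ to $-\phi_{xx}+\ell_x\phi_x+\ell_t\phi_t+\nu\phi$ gives
$$(2\Box\ell-V)\phi_{xx}+[(\Box+V)\ell_x-2\nu_x]\phi_x+[(\Box+V)\ell_t+2\nu_t]\phi_t+[(\Box+V)\nu-2\ell_{tt}]\phi.$$
We use the relations
$$\dot F^2=4F(\beta^2-\omega^2F),\quad \ddot F=2\beta^2-4\omega^2F,\quad G_x^2=4\beta^2G(G-1),\quad G_{xx}=4\beta^2G-2\beta^2.$$
They yield
$$\tau^2\ell_{tt}=2\beta^2(G-F)-4\omega^2FG,\qquad \tau^2\ell_{xx}=2\beta^2(G-F)+4\beta^2FG,$$
so that $2\Box\ell=V$. Consequently,
$$(\Box+V)\ell_x=-\frac{4FG_x}{\tau^2}=2\nu_x,\qquad (\Box+V)\ell_t=-\frac{4G\dot F}{\tau^2}=-2\nu_t.$$
Finally,
$$\Box\nu=\frac{4\beta^2(G-F)+8(\beta^2-\omega^2)FG}{\tau^2}-\frac{16FG(\beta^2G-\omega^2F)}{\tau^3}.$$
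Adding $V\nu=-8FG[(1+\omega^2)F-\beta^2G]/\tau^3$ gives $2\ell_{tt}$. All four coefficients therefore vanish. Since $(\beta^2-\partial_x^2)^{-1}$ preserves free solutions, this verifies (15).

*Symplecticity and completeness.* The map $\mathcal F_0(t)$ intertwines two invertible symplectic flows, so it suffices to consider $t=0$. Put $\mathsf s=\operatorname{sech}z$, let primes denote $z$-derivatives, and define
$$D_1=\partial_z^2-2\tanh z\,\partial_z+1,\qquad D_2=D_1-2\mathsf s^2.$$
The radiation block of $\mathcal F_0(0)$ is $-\operatorname{diag}(D_1,D_2)(1-\partial_z^2)^{-1}$. Direct differentiation gives
$$D_2^*f=\mathsf s\,(f\cosh z)'',\qquad D_2^*D_1=(1-\partial_z^2)^2,\qquad D_1^*\partial_z=\partial_zD_2^*.$$
The middle identity shows that the radiation block preserves the symplectic form $\int(\xi\tilde\xi_t-\xi_t\tilde\xi)\,dx$. The other two show that
$$\ker D_2^*=\operatorname{span}\{\mathsf s,z\mathsf s\},\qquad \ker D_1^*=\operatorname{span}\{\mathsf s',(z\mathsf s)'\}.$$
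The symplectic orthogonal complement of the radiation range is $\ker D_2^*\times\ker D_1^*$.

At $t=0$, the even and odd scalar blocks map $(a,\dot a)$ respectively to
$$\sqrt\beta\,\big(a\mathsf s,\ \dot a(z\mathsf s)'\big),\qquad \big(\beta^{-1/2}\dot a\,z\mathsf s,\ \beta^{3/2}a\mathsf s'\big).$$
Together they span exactly that complement. They are symplectic because $\int\mathsf s(z\mathsf s)'dz=-\int z\mathsf s\mathsf s'dz=1$.

Thus the symplectic adjoint of $\mathcal F_0$ is a left inverse. It is also a right inverse, because no nonzero vector is symplectically orthogonal to the range of $\mathcal F_0$. Explicitly,
$$\mathcal F_0^{-1}=\begin{pmatrix}(\mathcal P+\dot{\mathcal Q})^*&-\mathcal Q^*\\ -(\dot{\mathcal P}-\mathcal QH)^*&\mathcal P^*\end{pmatrix}.$$

*Uniform bounds.* Let $T_\pm=\tanh(z\pm X)$. From $\tau=\cosh(z+X)\cosh(z-X)$ we obtain
$$\ell_x=\beta(T_++T_-),\qquad \ell_t=\dot X(T_+-T_-),\qquad \nu=T(T_+-T_-)-\beta^2.$$
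Each radiation entry of $\mathcal F_0$ is thus a finite sum of bounded Fourier multipliers followed by multiplication by functions with uniformly bounded $x$-derivatives. These entries and their adjoints are uniformly bounded on both $L^2$ and $H^1$. By (12), $\ell_{tt}$ and its $x$-derivatives are $O(r^{-2})$.

For the scalar entries, $u_X$, $u_x$ and their $X$-derivatives have $H^1$ norm $O(1)$. Multiplication by $x$ raises this to $O(1+|X|)$. In (13) and (14), each factor $x$ is accompanied by $\dot X=O(r^{-1})$ or $\ddot X=O(r^{-2})$, and a time derivative supplies a further factor $O(r^{-1})$. This gives the remaining bounds and completes the proof of the Lemma.

*The action integral.* The substitutions $t\mapsto\tan\omega t$ and then $\varsigma=\tanh z$ give
$$\int_I\|u_t\|^2dt=\frac{8\pi\beta^2}\omega\int\frac{dx}{\sqrt{G(G+\beta^2/\omega^2)}}=8\pi\beta\int_{-1}^1\frac{d\varsigma}{\sqrt{1-\beta^2\varsigma^2}}=16\pi\arcsin\beta.$$
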